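# Near-Optimality of Bayes Extended Estimators in Log-Concave Exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bayes extended estimator of Okudo and Komaki replaces the Bayesian predictive density by a single member of an exponential family that contains the model. We bound the cost of this replacement at every sample size, for every log-concave exponential family, every submodel and every prior. Let $m$ be the dimension of the family. With $O(\varepsilon^{-3}\log^8(m/\delta))$ additional observations, the extended plugin density has Kullback–Leibler Bayes risk at most $1+\varepsilon$ times that of the Bayesian predictive density, plus $\delta$. The constant is universal, and no smoothness, compactness or bound on the Fisher information is assumed. With the same number of additional observations, the risk function of an arbitrary predictive density is matched by a plugin density at all parameter values simultaneously. Consequences include a comparison of the minimax risks of estimation and prediction, an oracle inequality for point estimators, and a relation between mutual information and estimation error that does not require infinite divisibility.

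## I. Introduction

A predictive density describes a future observation in the light of past ones. Let $x^n=(x(1),\dots,x(n))$ and $y=x(n+1)$ be independent, with a common density in a model $\mathcal P$. Suppose that $\mathcal P$ is a subset, for instance a curved subfamily, of a full exponential family
$$\mathcal E=\{p(x;\theta)=s(x)\exp(\theta\cdot x-\Psi(\theta))\mid\theta\in\Theta\subseteq\mathbb R^m\}.$$
A predictive density $q(y\mid x^n)$ incurs the Kullback–Leibler loss
$$D\{p(\cdot\,;\theta);q\}=\int p(y;\theta)\log\frac{p(y;\theta)}{q(y\mid x^n)}\,dy .$$
Its risk is the expected loss, and its Bayes risk is the average of the risk under a proper prior $\pi$.

Let $R_B(n)$ be the smallest Bayes risk among all predictive densities. It is attained by the Bayesian predictive density, the posterior mean of $p(y;\theta)$ [1]. Let $R_E(n)$ be the infimum of the Bayes risk over extended plugin densities $p(y;\hat\theta(x^n))\in\mathcal E$. Okudo and Komaki [2] showed that this infimum, when finite, is attained by the *Bayes extended estimator*, the posterior mean of the expectation parameter $\eta=\nabla\Psi(\theta)$. The second density is much simpler to store and evaluate than the first. The question is how much larger $R_E$ can be than $R_B$.

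For a fixed smooth model and prior, the expansions in [2], [3] give a difference of order $n^{-2}$, whose coefficient is an embedding curvature. These expansions do not apply when the dimension grows with $n$ or when the prior is irregular.

Finite-sample answers are known for normal models with known covariance [4], [5] and for Poisson models [6]. There the predictive risk is an integral of estimation risks, in agreement with the information–estimation identities of [7], [8]. Such identities extend to Lévy channels [9], but already in the gamma model the object to be estimated is the Lévy density rather than the parameter [10]. All these arguments split an observation into infinitesimal independent pieces, which is impossible in a general exponential family.

In the present paper we assume only that $s$ is log-concave, and prove that
$$R_B(n+K)\le R_E(n+K)\le(1+\varepsilon)R_B(n)+\delta,\qquad K=\lceil C\varepsilon^{-3}\log^8(m/\delta)\rceil ,$$
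for every prior and every $n\ge0$. Thus leaving the exponential family is worth at most a polylogarithmic number of observations, up to the stated tolerances. Since $\delta$ enters only through its logarithm, the comparison is informative for low-dimensional or sparse submodels with small risk. It is also informative when $m$ is far larger than $n$ and the risk is large.

The proof bounds the excess risk by the correlation between a posterior draw and the difference of two coupled samples. We control this correlation with an information-theoretic form of the Gaussian comparison of Eldan and Lehec [11] and Bizeul and Klartag [12]. Three other ideas come from earlier work. Gaussian observations and posterior resampling are used for suprema of random processes in [13]. Couplings of exponential tilts are central to [14]. Averaging over the amount of data, so that an error term telescopes, follows [15].

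Section II collects the facts that we use. Section III-A compares Bayes risks, Section III-B compares risk functions, and Section III-C derives consequences. Section IV discusses examples and limitations. The longer proofs are in the appendices.

## II. Preliminaries

We call $\mathcal E$ *log-concave* if $s$ is a log-concave function on $\mathbb R^m$ that is not almost everywhere zero and the densities are with respect to Lebesgue measure. We take $\Theta=\{\Psi<\infty\}$ and assume that it is nonempty. Log-concave densities have exponential tails, so $\Theta$ is open and convex. Consequently $\eta$ maps $\Theta$ diffeomorphically onto the interior of the support of $s$.

Let $\Sigma_\theta=\nabla^2\Psi(\theta)$ be the covariance matrix of $p(\cdot\,;\theta)$. We write $|z|_A^2=z^\top Az$, and $\|\cdot\|$ for the Hilbert–Schmidt norm. The letters $C,c$ denote positive universal constants that may change from line to line.

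The divergence $D(\theta;\theta')=D\{p(\cdot\,;\theta);p(\cdot\,;\theta')\}$ is convex in $\theta'$ and satisfies
$$D(\theta;\theta')=\Psi(\theta')-\Psi(\theta)-(\theta'-\theta)\cdot\eta(\theta)=\log E_\theta\, e^{(\theta'-\theta)\cdot(x-\eta(\theta))},\tag{1}$$
$$D(\theta;\theta')+D(\theta';\theta)=(\theta-\theta')\cdot(\eta(\theta)-\eta(\theta')).\tag{2}$$
Both $R_B$ and $R_E$ are nonincreasing, and $R_B\le R_E$. In terms of mutual information,
$$R_B(n)=I(\theta;y\mid x^n),\qquad I(\theta;x^n)=\sum_{j<n}R_B(j)\le nR_B(0).\tag{3}$$

We use the Donsker–Varadhan inequality $E_Pf\le D\{P;Q\}+\log E_Qe^f$ and the following results.

**(F1)** A log-concave vector $u$ with covariance $\Sigma$ satisfies $\operatorname{Var}f(u)\le C\,E|\nabla f(u)|_\Sigma^2$ for all locally Lipschitz, square-integrable $f$. This is the Kannan–Lovász–Simonovits inequality [16, Theorem 1.1]. If the earlier bound $C\log(2m)$ of [17] is used in place of $C$, our proofs give the same theorems with a larger universal power of the logarithm.

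**(F2)** A log-concave density on $\mathbb R^m$ is bounded by $e^m$ times its value at its mean [18].

**(F3)** Log-concavity is preserved by linear maps and independent sums. A real log-concave variable $v$ with mean $0$ and variance $1$ satisfies $Ee^{c|v|}\le2$, and hence also $E|v|\ge c$ and $P(v\ge c)\ge c$. See [19].

**(F4)** Let $\zeta$ take finitely many values in $\mathbb R^m$, let $g$ be an independent standard normal vector, and let $Q$ be positive definite. Put
$$\xi_Q=Q^{1/2}\zeta+g,\qquad \mathcal I(Q)=I(\zeta;\xi_Q),\qquad \Gamma(Q)=E\operatorname{Cov}(\zeta\mid\xi_Q).$$
Then $d\mathcal I=\frac12\operatorname{tr}\{\Gamma(Q)\,dQ\}$, and $\mathcal I(tQ)\to0$ as $t\to0$ [7], [20].

The estimator $Q^{-1/2}\xi_Q$ shows that $\Gamma(Q)\preceq Q^{-1}$. Also, $\Gamma(tQ)$ is nonincreasing in $t$. Therefore (F4) gives
$$\|Q^{1/2}\Gamma(Q)Q^{1/2}\|^2\le\operatorname{tr}\{Q\Gamma(Q)\}\le2\,\mathcal I(Q).\tag{4}$$

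Finally, (F3) implies
$$|\theta'-\theta|_{\Sigma_\theta}\le C\{1+D(\theta;\theta')\},\qquad \Sigma_\theta\preceq C\{1+D(\theta;\theta')\}^2\,\Sigma_{\theta'}.\tag{5}$$
For the first bound, the expectation in (1) is at least $c\exp(c|\theta'-\theta|_{\Sigma_\theta})$. For the second, let $v$ be an affine function of $x$ with mean $0$ and variance $1$ under $\theta'$. The Donsker–Varadhan inequality gives $cE_\theta|v|\le D(\theta;\theta')+\log2$, and the standard deviation of $v$ under $\theta$ is at most $CE_\theta|v|$.

## III. Main results

### A. Comparison of Bayes risks

**Theorem III.1.** *There is a universal constant $C$ with the following property. Let $\mathcal E$ be a log-concave exponential family of dimension $m$, let $0<\varepsilon,\delta\le1/2$, and let $K$ be an integer with*
$$K\ge C\varepsilon^{-3}\log^8(m/\delta).\tag{6}$$
*Then, for every prior on $\Theta$ and every $n\ge0$,*
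$$R_E(n+K)\le(1+\varepsilon)R_B(n)+\delta .$$

In this subsection we prove the theorem for priors with finite support. General priors are treated in Section III-B.

Let $\theta'$ be a draw from the posterior given $x^n$, conditionally independent of the true parameter $\theta$. Define
$$J_n=E\,D(\theta;\theta'),\qquad V_n=E\,D(\theta;\theta')^2 .$$
The pair $(\theta,\theta')$ is exchangeable given $x^n$, so (2) gives
$$J_n=E\{(\theta-\theta')\cdot\eta(\theta)\}.\tag{7}$$

We need three lemmas. The first bounds the correlation between a random parameter and log-concave noise by the information that they share.

**Lemma III.1.** *For $0<\delta_0\le1/2$ there is a number $\Lambda=\Lambda(m,\delta_0)$, with $2\le\Lambda\le C\log(m/\delta_0)$, for which the following holds. Fix $\theta\in\Theta$, and let $u$ be a centered log-concave vector with covariance $\Sigma_\theta$. Let $\zeta$ take finitely many values in $\Theta$ and depend on $u$ in any way. Then, for every integer $\kappa\ge1$,*
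$$E(\zeta\cdot u)\le\Lambda\{\kappa^{1/2}E\,D(\theta;\zeta)+\kappa^{-1/2}I(\zeta;u)\}+\delta_0\big(E|\zeta-\theta|_{\Sigma_\theta}^2\big)^{1/2}.$$

*Proof.* See Appendix A. ∎

The second lemma couples two members of the family. Their covariance matrices may be very different, so it also constructs a metric in which the coupling is close.

**Lemma III.2.** *Let $\theta,\bar\theta\in\Theta$ and $S=D(\theta;\bar\theta)+D(\bar\theta;\theta)$. There are a continuously differentiable path $(M_t)_{0\le t\le1}$ of positive definite matrices with $M_0=\Sigma_\theta$, and a coupling of $x\sim p(\cdot\,;\theta)$ and $x^*\sim p(\cdot\,;\bar\theta)$, such that*
$$E|x-x^*|^2_{M_1^{-1}}\le CS,\qquad\int_0^1\|M_t^{-1/2}\dot M_tM_t^{-1/2}\|^2dt\le CS .$$

*Proof.* See Appendix B. ∎

The third lemma takes the place of a compactness assumption.

**Lemma III.3.** *For every prior with finite support and every $n\ge6$, we have $V_n\le Cm^6$.*

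*Proof.* See Appendix C. ∎

In the next two propositions the prior has finite support, and $\delta_0$ and $\Lambda$ are as in Lemma III.1. The first proposition is a comparison up to logarithmic factors.

**Proposition III.1.** *If $n\ge4\Lambda^2$, then $J_n\le C\{\Lambda^2R_B(0)+\delta_0m^3\}$.*

*Proof.* Let $\bar x$ be the sample mean and $u=\sqrt n\,(\bar x-\eta(\theta))$. Exchangeability gives $E\{(\theta'-\theta)\cdot\bar x\}=0$. Together with (7) and $E(u\mid\theta)=0$, this yields
$$J_n=n^{-1/2}E(\theta'\cdot u).$$
Given $\theta$, the vector $u$ is centered and log-concave with covariance $\Sigma_\theta$. Since $\theta\to x^n\to\theta'$ is a Markov chain, (3) gives
$$I(\theta';u\mid\theta)\le I(\theta';x^n)=I(\theta;x^n)\le nR_B(0).$$
Apply Lemma III.1 conditionally on $\theta$, with $\zeta=\theta'$, and average over $\theta$. Bounding the last term by (5) and Lemma III.3, we obtain
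$$J_n\le\Lambda\sqrt{\kappa/n}\,J_n+\Lambda\sqrt{n/\kappa}\,R_B(0)+C\delta_0m^3 .$$
Take $\kappa=\lfloor n/(4\Lambda^2)\rfloor\ge n/(8\Lambda^2)$. The coefficient of $J_n$ on the right is at most $1/2$, and $J_n$ is finite. The claim follows. ∎

The second proposition has coefficient exactly one in front of $R_B$. Its error consists of a term that telescopes and a term with a small coefficient.

**Proposition III.2.** *For $n\ge6$ and $k\ge1$,*
$$R_E(n)\le R_B(n)+(J_n-J_{n+k})+\frac{C\Lambda}{\sqrt k}\,(J_n+J_{n+k}+\delta_0m^6).$$

*Proof.* See Appendix D. ∎

*Proof of Theorem III.1 for priors with finite support.* It suffices to treat $n=0$, because that case can be applied to the posterior given $x^n$ and then averaged over $x^n$.

Put $\delta_0=\delta/m^6$, so that $\Lambda\le C\log(m/\delta)$. Let $n_0=\lceil4\Lambda^2\rceil$ and $H=\Lambda^2R_B(0)+\delta$. For $j\ge n_0$, Proposition III.1 gives $J_j\le CH$. Proposition III.2 then gives
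$$R_E(j)\le R_B(0)+J_j-J_{j+k}+C\Lambda k^{-1/2}H .$$
Average this inequality over $j=n_0+ik$ with $0\le i<N$. Since $R_E$ is nonincreasing and $J_j\ge0$,
$$R_E(n_0+Nk)\le R_B(0)+C_1(N^{-1}+\Lambda k^{-1/2})H$$
for a universal constant $C_1$. Choose
$$N=\lceil2C_1\Lambda^2/\varepsilon\rceil,\qquad k=\lceil(2C_1\Lambda^3/\varepsilon)^2\rceil .$$
The last term is then at most $\varepsilon H/\Lambda^2\le\varepsilon R_B(0)+\delta$, and $n_0+Nk\le C\Lambda^8/\varepsilon^3$. ∎

### B. Comparison of risk functions

Because $K$ does not depend on the prior, the comparison can be made at all parameter values at once.

**Theorem III.2.** *Let $\mathcal E,\varepsilon,\delta,K$ be as in Theorem III.1. For every predictive density $q(y\mid x^n)$ there is an estimator $\hat\theta(x^{n+K})\in\Theta$ such that*
$$E_\theta D(\theta;\hat\theta)\le(1+\varepsilon)\,E_\theta D\{p(\cdot\,;\theta);q\}+\delta\qquad\text{for all }\theta\in\Theta .$$

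*Proof.* Denote the right side by $b(\theta)$. We may assume that it is finite somewhere.

Let $F$ be a finite subset of $\{b<\infty\}$. Let $\mathcal S\subset\mathbb R^F$ consist of the vectors that are coordinatewise at least the risk vector of some estimator. This set is nonempty and upward closed. It is convex because the loss is convex in the estimate.

If $b|_F$ were outside the closure of $\mathcal S$, separation would give a probability vector $\pi$ on $F$ with $\inf_{v\in\mathcal S}\pi\cdot v>\pi\cdot b$. The Bayes extended estimator for $\pi$ takes values in the convex hull of $\eta(F)$, so its risk is finite on $F$. By the case already proved, its Bayes risk is at most $(1+\varepsilon)R_B(n)+\delta\le\pi\cdot b$. This is a contradiction, so $b|_F$ lies in the closure of $\mathcal S$.

Choose $\theta_1,\theta_2,\dots$ so that the points $(\theta_i,b(\theta_i))$ are dense in the graph of $b$ over $\{b<\infty\}$. For each $j$ there is an estimator $\hat\theta_j$ whose risk at $\theta_i$ is at most $b(\theta_i)+1/j$ for all $i\le j$. By (5), the sequence $(\hat\theta_j)$ is bounded in $L^1$ under $\theta_1$. Komlós's theorem [21] provides a subsequence whose Cesàro means converge almost surely to a limit $\hat\theta$. The convergence holds under every $\theta$, since the sampling laws are equivalent, and deleting finitely many terms does not change the limit.

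Extend $D(\theta_i;\cdot)$ by $+\infty$ outside $\Theta$. This function is convex and lower semicontinuous, so Fatou's lemma gives $E_{\theta_i}D(\theta_i;\hat\theta)\le b(\theta_i)$ for every $i$. In particular, $\hat\theta\in\Theta$ almost surely. By Fatou's lemma again, the risk of $\hat\theta$ is lower semicontinuous in $\theta$. The density of the chosen points in the graph extends the inequality to all $\theta$. ∎

*Completion of the proof of Theorem III.1.* For a general prior, apply Theorem III.2 to its Bayesian predictive density and integrate with respect to the prior. ∎

### C. Minimax risk, mutual information and risk difference

**Corollary III.1.** *Let $\mathcal E,\varepsilon,\delta,K$ be as in Theorem III.1.*

*(i) For any model $\mathcal P\subseteq\mathcal E$, let $R_B^*(n)$ and $R_E^*(n)$ be the minimax risks over $\mathcal P$ of all predictive densities and of extended plugin densities, respectively. Then*
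$$R_B^*(n+K)\le R_E^*(n+K)\le(1+\varepsilon)R_B^*(n)+\delta .$$

*(ii) For any points $\theta_1,\theta_2,\ldots\in\Theta$ and positive weights $w_j$ with sum one, there is an estimator based on $x^{n+K}$ such that, for all $\theta\in\Theta$,*
$$E_\theta D(\theta;\hat\theta)\le(1+\varepsilon)\inf_j\Big\{D(\theta;\theta_j)+\frac{\log(1/w_j)}{n+1}\Big\}+\delta .$$

*(iii) For every prior,*
$$\frac1{1+\varepsilon}\sum_{j<n}\{R_E(j+K)-\delta\}\le I(\theta;x^n)\le\sum_{j<n}R_E(j).$$

*Proof.* Part (i) follows from Theorem III.2, and part (iii) from Theorem III.1 and (3).

For (ii), use the averaged mixture of [22]: let $q$ be the mean of the Bayesian predictive densities for the prior $(w_j)$ based on $x^0,\dots,x^n$. By convexity and the chain rule, its risk is at most $(n+1)^{-1}$ times the divergence from $p(\cdot\,;\theta)^{\otimes(n+1)}$ to $\sum_jw_j\,p(\cdot\,;\theta_j)^{\otimes(n+1)}$. Keeping one term of the mixture bounds this risk by the infimum in (ii). Now apply Theorem III.2. ∎

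Whenever $R_E(n)$ is finite, $R_E(n)-R_B(n)$ is the expected divergence from the Bayesian predictive density to its projection onto $\mathcal E$. The next result shows that this divergence is negligible relative to the risk, unless the Bayes risk itself changes abruptly near $n$ or is extremely small.

**Corollary III.2.** *Consider log-concave families and priors that depend on $n$, with $\log m=o(n^{1/8})$. Suppose that $n^{-A}\le R_B(n)<\infty$ for a fixed $A>0$, and that $R_B(n-k)/R_B(n)\to1$ whenever $k=o(n)$. Then $R_E(n)/R_B(n)\to1$.*

*Proof.* Take $\delta=n^{-A-1}$ and $\varepsilon=\{\log^8(m/\delta)/n\}^{1/4}$, which tends to zero. Then (6) holds with $K=O(\varepsilon n)$. Apply Theorem III.1 with $n-K$ in place of $n$. ∎

## IV. Examples and limitations

**Example (families covered).** The results apply to exponential tilts of the uniform law on any convex body, of Lebesgue measure on any proper convex cone, and of Laplace, logistic and convexly truncated normal laws. They also apply to gamma families with known shape at least one, to $l\times l$ Wishart families with known degrees of freedom at least $l+1$, and to products of all these. The prior may be carried by a curved subfamily, by sparse or low-rank parameters, or by any other measurable set.

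**Example (normal location).** For $\mathrm N(\theta,I_m)$, which contains the Fisher circle model of [2], the identities of [4], [7] already give $R_E(n+1)\le R_B(n)$. Even here an additional observation is needed. If $m=1$ and the prior is uniform on $\{-L,L\}$, then $R_E(0)=L^2/2$, whereas $R_B(0)\le\log2$.

**Example (a family that is not log-concave).** Some assumption on the family is necessary. Let the base measure give masses $e^{-L},1,e^{-L}$ to the points $-L,0,L$, where $L\ge1$. Let the prior be uniform on $\theta=\pm1$, so that $R_B(0)\le\log2$. With probability at least $3^{-K}$, all $K$ observations are zero, and the Bayes extended estimate then corresponds to $\theta=0$. Since $D(\pm1;0)\ge L/4-\log3$,
$$R_E(K)\ge3^{-K}(L/4-\log3).$$
This tends to infinity with $L$. Hence no choice of $K$ works for all exponential families, even when $m=1$.

We do not claim that the exponents in (6) are optimal, and we do not know whether the dependence on $m$ can be removed. Discrete families are not covered. Neither is the prediction of a single normal vector with unknown covariance, as in the simulations of [2], because its sufficient statistic has no log-concave density.

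## Appendix A. Proof of Lemma III.1

After a linear change of coordinates we may assume that $\Sigma_\theta=I_m$. Put $z=\zeta-\theta$ and $\rho=(E|z|^2)^{1/2}$. For a centered square-integrable vector $v$, define
$$w(v)=\sup\{E(z'\cdot v'):\ z'\sim z,\ v'\sim v,\ I(z';v')\le I(\zeta;u)\}.$$
Then $E(\zeta\cdot u)\le w(u)$, and $w(tv)=tw(v)$ for $t>0$. Write $\le_{\rm cx}$ for the convex order. For jointly defined $v$ and $\tilde v$ we have
$$w(v)\le w(\tilde v)+\rho\,(E|v-\tilde v|^2)^{1/2},\qquad\text{and}\qquad v\le_{\rm cx}\tilde v\ \Longrightarrow\ w(v)\le w(\tilde v).\tag{8}$$
To see this, extend a coupling of $z$ and $v$ to a Markov chain $z\to v\to\tilde v$. The mutual information does not increase. For the second assertion, choose the last step so that $E(\tilde v\mid v)=v$, which is possible by Strassen's theorem [23].

*Step 1: stochastic localization.* This step and the next follow the method of [11], [12]. Let $v$ be centered, log-concave and compactly supported, with identity covariance. Let $\mathcal G_t$ be generated by the observation, up to time $t$, of $tv$ plus an independent Brownian motion. The conditional mean $a_t$ and the conditional covariance $A_t$ of $v$ satisfy
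$$a_t=\int_0^tA_r\,dB_r$$
for a Brownian motion $B$. The conditional density is a log-concave function times $e^{-t|x|^2/2}$. See [12, Section 2].

By [12, Proposition 2.3] and (F1), there are numbers $T_m$ for $m\ge2$, with $c\log m\le1/T_m\le C\log m$, such that
$$P\big(\tfrac12I_m\preceq A_t\preceq2I_m\text{ for all }t\le T\big)\ge1-Ce^{-c/T}\tag{9}$$
holds with $T=T_m$. It also holds with $T=T_{m'}$ for every $m'\ge\max(m,2)$. Indeed, after we append $m'-m$ independent standardized uniform coordinates, the covariance process is block diagonal with first block $A_t$.

Take $m'=\lceil(m/\delta_0)^{C_2}\rceil$, where $C_2$ is a large universal constant, and put $T=T_{m'}$. Then $T\le1$.

Let $\tau$ be the first exit time of $A_t$ from the matrix interval in (9), and put $\tilde a=\int_0^TA_{t\wedge\tau}\,dB_t$. The vectors $\tilde a$ and $a_T$ agree on the event in (9), and both have fourth moments at most $Cm^2$. Hence
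$$(E|\tilde a-a_T|^2)^{1/2}\le\beta:=C\sqrt m\,e^{-c/T}.$$

*Step 2: comparison with a normal vector.* Let $g$ be standard normal and independent of everything else. The integrand defining $\tilde a$ lies between $\frac12I_m$ and $2I_m$. The martingale comparison inequalities [12, Propositions 3.1 and 3.2] therefore give
$$\tfrac12\sqrt T\,g\le_{\rm cx}\tilde a\le_{\rm cx}2\sqrt T\,g .$$
Hargé's theorem [24] states that a law with a log-concave density relative to a centered normal law is, after centering, below that normal law in the convex order. Apply it conditionally on $\mathcal G_T$. Together with Jensen's inequality, this gives
$$a_T\le_{\rm cx}v\le_{\rm cx}a_T+T^{-1/2}g .$$
From these relations and (8),
$$w(v)\le(4T+T^{-1})^{1/2}w(g)+\rho\beta,\qquad w(g)\le2T^{-1/2}\{w(v)+\rho\beta\}.\tag{10}$$
Truncation, followed by centering and rescaling, approximates any centered log-concave vector with identity covariance in $L^2$. By (8), the inequalities (10) therefore hold without compact support.

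Apply the first inequality in (10) to $u$ and the second to $v$. This yields
$$w(u)\le\frac5T\,w(v)+\frac{6\beta}T\,\rho .$$
If $C_2$ is large enough, then $6\beta/T\le\delta_0$. Put $\Lambda=5/T$.

*Step 3: choice of $v$.* Take $v=\kappa^{-1/2}\sum_{j\le\kappa}\{x(j)-\eta(\theta)\}$, where the $x(j)$ are independent with density $p(\cdot\,;\theta)$. By (1), for every fixed value of $z$,
$$E\exp\{\kappa^{1/2}z\cdot v-\kappa D(\theta;\theta+z)\}=1 .$$
Apply the Donsker–Varadhan inequality to a coupling of $z$ and $v$ and to the product of their laws. It gives
$$w(v)\le\kappa^{1/2}E\,D(\theta;\zeta)+\kappa^{-1/2}I(\zeta;u),$$
which completes the proof. ∎

## Appendix B. Proof of Lemma III.2

Put $z=\bar\theta-\theta$. Let $p_t$, $E_t$ and $\Sigma_t$ denote the density, expectation and covariance at $\theta+tz$. By (2),
$$\int_0^1|z|_{\Sigma_t}^2dt=S .$$

*Step 1: the matrices.* Let $B_t=\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}$ and $v=\Sigma_t^{-1/2}(x-E_tx)$. For a symmetric matrix $A$, (F1) gives
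$$\operatorname{tr}(AB_t)=\operatorname{Cov}_t(z\cdot x,\ v^\top Av)\le C|z|_{\Sigma_t}\|A\| .$$
Hence $\int_0^1\|B_t\|^2dt\le CS$.

Define $M_t$ by $\dot M_t=\Sigma_t-M_t$ and $M_0=\Sigma_\theta$. These matrices are positive definite, and
$$M_1\succeq e^{-1}\int_0^1\Sigma_t\,dt.\tag{11}$$
Put $N_t=M_t^{-1/2}\Sigma_tM_t^{-1/2}$, so that $M_t^{-1/2}\dot M_tM_t^{-1/2}=N_t-I_m$. The function
$$h(t)=\operatorname{tr}(M_t^{-1}\Sigma_t)-\log\det(M_t^{-1}\Sigma_t)-m$$
is nonnegative and vanishes at $t=0$. The matrix $\Sigma_t^{1/2}M_t^{-1}\Sigma_t^{1/2}$ has the same eigenvalues as $N_t$, so
$$\dot h=\operatorname{tr}\{(\Sigma_t^{1/2}M_t^{-1}\Sigma_t^{1/2}-I_m)B_t\}-\|N_t-I_m\|^2\le\tfrac12\|B_t\|^2-\tfrac12\|N_t-I_m\|^2 .$$
Integration gives $\int_0^1\|N_t-I_m\|^2dt\le CS$.

*Step 2: the coupling.* For a smooth compactly supported function $f$ on $(0,1)\times\mathbb R^m$, put
$$L(f)=-\int_0^1E_t\,\partial_tf(t,x)\,dt=\int_0^1\operatorname{Cov}_t\big(z\cdot x,f(t,x)\big)\,dt .$$
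By (F1) and the Cauchy–Schwarz inequality,
$$L(f)^2\le CS\int_0^1E_t|\nabla f|^2_{\Sigma_t}dt .$$
The Riesz representation theorem provides a Borel vector field $b(t,x)$ such that
$$L(f)=\int_0^1E_t(b\cdot\nabla f)\,dt,\qquad\int_0^1E_t|b|^2_{\Sigma_t^{-1}}dt\le CS .$$
Thus the weakly continuous curve $p_t$ solves the continuity equation with the square-integrable velocity $b$. By the superposition principle [25, Theorem 8.2.1], there is a random absolutely continuous path with $x_t\sim p_t$ and $\dot x_t=b(t,x_t)$.

For every vector $a$, the Cauchy–Schwarz inequality and (11) give
$$\{a\cdot(x_1-x_0)\}^2\le e\,|a|_{M_1}^2\int_0^1|b(t,x_t)|^2_{\Sigma_t^{-1}}dt .$$
Take the supremum over $|a|_{M_1}\le1$ and then the expectation. We obtain $E|x_1-x_0|^2_{M_1^{-1}}\le CS$. ∎

## Appendix C. Proof of Lemma III.3

Define the convex function
$$\phi_\theta(x)=\sup_{\vartheta\in\Theta}\{(\vartheta-\theta)\cdot x-\Psi(\vartheta)+\Psi(\theta)\}.$$

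*Step 1: an exponential moment.* Let $x$ be in the interior of the support, and let $\vartheta$ satisfy $\eta(\vartheta)=x$. Then $p(x;\vartheta)=e^{\phi_\theta(x)}p(x;\theta)$. Under $\theta$, the density at $x$ of the mean of two observations is
$$2^me^{-2\phi_\theta(x)}\int p(v;\vartheta)\,p(2x-v;\vartheta)\,dv .$$
By (F2), the integral is at most $e^mp(x;\vartheta)$. The density is therefore at most $(2e)^me^{-\phi_\theta(x)}p(x;\theta)$. Hence
$$E_\theta\,e^{\phi_\theta(\bar x)}\le e^{2m}\tag{12}$$
for the mean $\bar x$ of two observations. The mean of a larger sample is the average of its pairwise means. By convexity, (12) holds for every sample of size at least two.

*Step 2: a large divergence forces three block means into a thin shell.* Fix $r\ge1$, and put $t=2m+3\log r$ and $\alpha=t/r$. Define
$$h_\theta(v)=r^{-1}\sup\{(\vartheta-\theta)\cdot v:\ D(\theta;\vartheta)\le r\}.$$
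This function is nonnegative, convex and positively homogeneous, and it is finite by (5). By (1),
$$h_\theta(x-\eta(\theta))\le1+\phi_\theta(x)/r.\tag{13}$$

Suppose that $D(\theta;\theta')\ge r$. By convexity, the point $\vartheta=\theta+r(\theta'-\theta)/D(\theta;\theta')$ satisfies $D(\theta;\vartheta)\le r$. For the mean $\bar x$ of $x^n$ we also have
$$(\theta'-\theta)\cdot(\bar x-\eta(\theta))=D(\theta;\theta')+\phi_\theta(\bar x)-\phi_{\theta'}(\bar x).$$
Since $\phi_\theta$ and $\phi_{\theta'}$ are nonnegative, it follows that
$$h_\theta(\bar x-\eta(\theta))\ge1-\phi_{\theta'}(\bar x)/r.\tag{14}$$

Since $n\ge6$, we can split the sample into three blocks, each of size at least $\max(2,n/4)$. Let $\bar x_1,\bar x_2,\bar x_3$ be their means, and put $H_j=h_\theta(\bar x_j-\eta(\theta))$. The pair $(\theta',x^n)$ has the same law as $(\theta,x^n)$. By (12), outside an event of probability at most $4r^{-3}$,
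$$\phi_{\theta'}(\bar x)\le t,\qquad\phi_\theta(\bar x_j)\le t\quad(j=1,2,3).$$

Suppose that these bounds hold and that $D(\theta;\theta')\ge r$. By (13), each $H_j$ is at most $1+\alpha$. By (14) and convexity, an average of the $H_j$ with weights at least $1/4$ is at least $1-\alpha$. Consequently
$$1-7\alpha\le H_j\le1+\alpha\qquad(j=1,2,3).\tag{15}$$

*Step 3: the probability of the shell.* Given $\theta$, the vector $\bar x_j-\eta(\theta)$ has a centered log-concave density $f$. For $0<\lambda<1$, (F2) gives
$$f(\lambda v)\ge f(v)^\lambda f(0)^{1-\lambda}\ge e^{-m(1-\lambda)}f(v).$$
By the homogeneity of $h_\theta$, for every $a>0$,
$$P(H_j\le\lambda a\mid\theta)\ge\lambda^me^{-m(1-\lambda)}P(H_j\le a\mid\theta).$$
Therefore $P(\lambda a<H_j\le a\mid\theta)\le2m(1-\lambda)$.

Taking $a=1+\alpha$ and $\lambda=1-9\alpha$, we see that each event in (15) has conditional probability at most $18m\alpha$. This bound is trivial if $9\alpha\ge1$. The blocks are independent given $\theta$, so
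$$P\{D(\theta;\theta')\ge r\}\le4r^{-3}+(18m\alpha)^3\le Cm^6(1+\log r)^3r^{-3}.$$
Multiplying by $2r$ and integrating over $r\ge1$ gives $V_n\le Cm^6$. ∎

## Appendix D. Proof of Proposition III.2

We prove that, for every prior with finite support,
$$R_E(0)\le R_B(0)+J_0-J_k+\frac{C\Lambda}{\sqrt k}\{J_0+J_k+\delta_0(1+V_0+V_k)\}.\tag{16}$$
The proposition follows by applying (16) to the posterior given $x^n$, averaging over $x^n$, and using Lemma III.3.

*Step 1: reduction to a correlation.* Let $\bar\theta$ be the prior mean of $\theta$. Given $\theta$, let $(x(j),x^*(j))$, $j\le k$, be independent copies of the coupling in Lemma III.2. Denote the two sample means by $\bar x$ and $\bar x^*$. Draw $\theta'$ from the posterior given $x^k$, conditionally independently of everything else.

Consider the convex function
$$F(v)=\frac1k\log\sum_\vartheta\pi(\vartheta)\exp\big[k\{(\vartheta-\bar\theta)\cdot v-\Psi(\vartheta)+\Psi(\bar\theta)\}\big].$$
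The quantity $e^{kF(\bar x)}$ is the ratio of the marginal density of $x^k$ to its density under $\bar\theta$. Hence, by (3),
$$EF(\bar x)=E\,D(\theta;\bar\theta)-k^{-1}I(\theta;x^k)\ge R_E(0)-R_B(0).$$
Also, $Ee^{kF(\bar x^*)}=1$, so $EF(\bar x^*)\le0$. Since $\nabla F(\bar x)=E(\theta'\mid x^k)-\bar\theta$, convexity gives
$$R_E(0)-R_B(0)\le E\{(\theta'-\bar\theta)\cdot(\bar x-\bar x^*)\}.$$

Put
$$u=\sqrt k\,\{\bar x-\eta(\theta)\},\qquad u^*=-\sqrt k\,\{\bar x^*-\eta(\bar\theta)\}.$$
By (7) and $E\theta'=\bar\theta$, we have $E\{(\theta'-\bar\theta)\cdot(\eta(\theta)-\eta(\bar\theta))\}=J_0-J_k$. Therefore
$$R_E(0)-R_B(0)\le J_0-J_k+k^{-1/2}E\{\theta'\cdot(u+u^*)\}.\tag{17}$$

In Steps 2 and 3, all expectations and mutual informations are conditional on a fixed value of $\theta$. The vectors $u$ and $u^*$ are then centered and log-concave, with covariances $\Sigma_\theta$ and $\Sigma_{\bar\theta}$. With $S$ and $M_t$ as in Lemma III.2,
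$$E|u+u^*|^2_{M_1^{-1}}\le CS.\tag{18}$$
Write
$$a=E\,D(\theta;\theta'),\quad a^*=E\,D(\bar\theta;\theta'),\quad\rho=\big(E|\theta'-\theta|^2_{\Sigma_\theta}\big)^{1/2},\quad\rho^*=\big(E|\theta'-\bar\theta|^2_{\Sigma_{\bar\theta}}\big)^{1/2}.$$

*Step 2: a noisy observation of $\theta'$ carries little information.* Use (F4) with $\zeta=\theta'$, and put $i(r)=\mathcal I(r^2\Sigma_\theta)$. For $Q=r^2\Sigma_\theta$, let $\zeta'$ be a fresh draw from the conditional law of $\theta'$ given $\xi_Q$.

We have $\Sigma_\theta^{1/2}g=\Sigma_\theta^{1/2}\xi_Q-r\Sigma_\theta\theta'$. Moreover, $\theta'$ is independent of $g$, and $E(\zeta'-\theta'\mid\xi_Q)=0$. It follows that
$$E(\zeta'\cdot\Sigma_\theta^{1/2}g)=r\,E\{(\theta'-\zeta')\cdot\Sigma_\theta\theta'\}=r\operatorname{tr}\{\Sigma_\theta\Gamma(Q)\}=i'(r).$$
The vector $\zeta'$ has the law of $\theta'$, and $I(\zeta';g)\le I(\zeta';\xi_Q)=i(r)$. Lemma III.1, applied to the noise $\Sigma_\theta^{1/2}g$ with $\kappa=1$, gives
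$$i'(r)\le\Lambda\{a+i(r)\}+\delta_0\rho .$$
Since $i(0+)=0$, Gronwall's inequality yields $i(1/\Lambda)\le2(a+\delta_0\rho)$.

Next put $h(t)=\mathcal I(M_t/\Lambda^2)$, so that $h(0)=i(1/\Lambda)$. By (F4) and (4),
$$|\dot h(t)|\le\tfrac12\sqrt{2h(t)}\;\|M_t^{-1/2}\dot M_tM_t^{-1/2}\| .$$
Lemma III.2 now gives $\sqrt{h(1)}\le\sqrt{h(0)}+C\sqrt S$. Hence
$$h(1)\le C(a+S+\delta_0\rho).\tag{19}$$

*Step 3: splitting $\theta'$.* Take $Q=M_1/\Lambda^2$, with $g$ independent of the samples and of $\theta'$. Let $\theta''$ be a fresh draw from the conditional law of $\theta'$ given $\xi_Q$. We write $\theta'=(\theta'-\theta'')+\theta''$. The first part is small in the metric $M_1$, and the second shares little information with the samples.

By (4),
$$E|\theta'-\theta''|^2_{M_1}=2\operatorname{tr}\{M_1\Gamma(Q)\}\le4\Lambda^2h(1).$$
Together with (18), this gives
$$E\{(\theta'-\theta'')\cdot(u+u^*)\}\le C\Lambda\sqrt{h(1)\,S}.$$

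The vector $\theta''$ has the law of $\theta'$. By data processing, $I(\theta'';u)$ and $I(\theta'';u^*)$ are both at most $I(\theta'';\xi_Q)=h(1)$. Apply Lemma III.1 with $\kappa=1$, at $\theta$ for $u$ and at $\bar\theta$ for $u^*$. We obtain
$$E\{\theta''\cdot(u+u^*)\}\le\Lambda\{a+a^*+2h(1)\}+\delta_0(\rho+\rho^*).$$
Adding the last two bounds and using (19),
$$E\{\theta'\cdot(u+u^*)\}\le C\Lambda\{a+a^*+S+\delta_0(\rho+\rho^*)\}.\tag{20}$$

*Step 4: averaging over $\theta$.* By definition, $Ea=J_k$. By (2) and (7), $ES=J_0$. Since $\theta'$ has marginal law $\pi$,
$$Ea^*=E\,D(\bar\theta;\theta)\le ES=J_0 .$$
By (5), $E\rho\le C(1+V_k)$.

It remains to bound $E\rho^*$. For any fixed $\vartheta\in\Theta$, use Jensen's inequality, the fact that $\bar\theta$ is the prior mean, and both parts of (5). This gives
$$E\rho^*\le\big(E|\theta-\vartheta|^2_{\Sigma_{\bar\theta}}\big)^{1/2}\le C\{1+D(\bar\theta;\vartheta)\}\,\big\{1+(E\,D(\vartheta;\theta)^2)^{1/2}\big\}.$$
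If $\vartheta$ is drawn from $\pi$, each factor in braces has mean at most $1+V_0^{1/2}$, because $J_0\le V_0^{1/2}$. For some $\vartheta$, their sum is therefore at most $2(1+V_0^{1/2})$. Thus $E\rho^*\le C(1+V_0)$.

Averaging (20) over $\theta$ and substituting it into (17) proves (16). ∎
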